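# Optimal kernel exponents for packing subdivided stars, paws and cliques

Claude

*Autonomous unpublished manuscript*

## Abstract

Koana and Kumabe showed that packing $k$ disjoint copies of the subdivided star $S_{d_1,d_2}$, for $d_1\ge1$, has a kernel with $O(k^4)$ vertices and $O(k^6)$ edges. For all $d_1,d_2\ge1$ we improve this to $O(k^2)$ vertices and $O(k^{5/2})$ edges. We also prove that the exponent $5/2$ is optimal unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. We determine the optimal exponent for the other patterns they study as well: it is $5/2$ for $P_5$, $d$ for $S_{0,d}$ with $d\ge3$, and $3$ for the paw. Our lower bounds answer two questions of Dell and Marx, by showing that the known exponents $5/2$ for $P_4$ and $d$ for $K_d$ are optimal.

## 1. Introduction

For a fixed graph $H$, the problem **$H$-Packing** asks whether a graph $G$ contains $k$ vertex-disjoint subgraphs isomorphic to $H$. The subdivided star $S_{d_1,d_2}$ consists of a center with $d_1$ branches of length 1 and $d_2$ branches of length 2. We write $P_h$ for the path on $h$ vertices, so $P_4=S_{1,1}$ and $P_5=S_{0,2}$. The paw is a triangle with a pendant edge.

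A *compression* is a polynomial-time many-one reduction to an arbitrary language, and its size is the bit length of its output. A *kernel* reduces to the same problem. All lower bounds assume $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$.

### Previous results

Kernels for Set Packing [3, 4] give $O(k^{h-1})$ vertices and $O(k^h)$ edges, where $h=|V(H)|$.

Dell and Marx [2] gave kernels with $O(k^2)$ edges for stars and $O(k^{5/2})$ edges for $P_4$. For longer paths their bound, as quoted in [1], is $O(k^3)$ edges. They excluded size $O(k^{2-\varepsilon})$ for every connected $H$ with $h\ge 3$, and size $O(k^{d-1-\varepsilon})$ for $K_d$. They asked for the correct exponents for $P_4$ and $K_d$.

Koana and Kumabe [1] obtained the best previous bounds for subdivided stars and the paw; these are listed in the table below. They left open whether $P_5$-Packing has a kernel with $O(k^2)$ edges.

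### New results

**Theorem 1.** $H$-Packing has a deterministic kernel with

- (a) $O(k^2)$ vertices and $O(k^{5/2})$ edges, if $H=S_{d_1,d_2}$ with $d_1,d_2\ge1$ or $H=P_5$;
- (b) $O(k^d)$ vertices and edges, if $H=S_{0,d}$ with $d\ge3$;
- (c) $O(k^2)$ vertices and $O(k^3)$ edges, if $H$ is the paw.

**Theorem 2.** Let $\varepsilon>0$. Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, $H$-Packing has no compression of size $O(k^{\gamma-\varepsilon})$, where

- (a) $\gamma=5/2$, if $H$ is any tree other than a star;
- (b) $\gamma=d$, if $H=K_d$ with $d\ge3$;
- (c) $\gamma=3$, if $H$ is the paw or $H=P_h$ with $h\ge7$.

The table lists exponents of $k$. Upper bounds count edges, and new bounds are in bold.

| Pattern | Previous upper | Previous lower | Upper now | Lower now |
|---|---|---|---|---|
| $S_{d_1,d_2}$, $d_1,d_2\ge1$ | 6 [1] | 2 [2] | **5/2** | **5/2** |
| $S_{d_1,1}$, $S_{1,2}$, $P_5$ | 3 [1] | 2 [2] | **5/2** | **5/2** |
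| $P_4$ | 5/2 [2] | 2 [2] | 5/2 | **5/2** |
| $S_{0,d}$, $d\ge3$ | $2d+1$ [4] | $d$ [1] | $\boldsymbol d$ | $d$ |
| paw | 4 [1] | 2 [2] | **3** | **3** |
| $P_h$, $h\ge7$ | 3 [2] | 2 [2] | 3 | **3** |
| $K_d$, $d\ge3$ | $d$ [4] | $d-1$ [2] | $d$ | $\boldsymbol d$ |

A graph with $O(m)$ vertices and edges can be encoded in $O(m\log m)$ bits, so every row is now tight. In the first row the number of vertices also drops from $O(k^4)$ to $O(k^2)$. We do not claim that our vertex bounds are optimal.

Two further consequences follow. Among trees, exactly the stars have kernels with $O(k^2)$ edges. Also, no tree other than a star has a kernel with $O(k)$ vertices.

### Sources of ideas

Sections 2.1 and 2.2 adapt the decomposition and replacement argument of [1], with a sharper count. The plan of deleting edges until the maximum degree is $O(k^{3/2})$ follows the $P_4$ kernel of [2].

The lower bounds use a gadget in the style of Kirkpatrick and Hell [7], expander replacement [8], the conflict graph of [9], and a Behrend–Ruzsa–Szemerédi construction [10, 11]. Constructions of this last kind were used for kernel lower bounds in [5, 2].

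The main new ingredients are the exchange arguments of Section 2.3 and the table lookups of Section 5.

### Notation

A *copy* is a subgraph isomorphic to $H$, and a *$k$-packing* is a set of $k$ vertex-disjoint copies. We write $\nu(G)$ for the maximum size of a packing and $h=|V(H)|$. Hidden constants may depend on $H$. Other notation is local to each section.

## 2. Kernels for subdivided stars

Let $H=S_{d_1,d_2}$ with $d_2\ge1$ and $d:=d_1+d_2\ge2$. In each copy we fix a center, and we call the inner vertices of its length-2 branches *middle* vertices. Put
$$r=2\ \text{ if } d_1\ge1,\qquad r=d\ \text{ if } d_1=0.$$
Thus $r=2$ in Theorem 1(a), and $r=d\ge3$ in Theorem 1(b).

We use the following form of the standard crown argument.

**Lemma 3.** Let $X\subseteq V(G)$, and let $\mathcal T$ be a family of vertex sets with positive integer quotas $q(T)$. Suppose $|X|>\sum_{T\in\mathcal T}q(T)$. In polynomial time we can find $X'\subseteq X$, a vertex $x_0\in X'$, and pairwise disjoint sets $Y_T\subseteq X'\setminus\{x_0\}$ such that:

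- $Y_T$ is defined for each $T\in\mathcal T$ that is contained in $N(x)$ for some $x\in X'$;
- $|Y_T|=q(T)$, and each vertex of $Y_T$ is adjacent to all of $T$.

*Proof.* Make $q(T)$ clones of each $T$, and join them to every $x\in X$ with $T\subseteq N(x)$. A maximum matching leaves some $x_0\in X$ unmatched. Let $X'$ be the set of vertices of $X$ reachable from $x_0$ by alternating paths. There is no augmenting path, so each clone adjacent to $X'$ is matched into $X'\setminus\{x_0\}$. Let $Y_T$ consist of the partners of the clones of $T$. ∎

We write $Y_v$ for $Y_{\{v\}}$.

### 2.1 Basic rules

The algorithm works in rounds. Each round first computes a maximal packing. If it has at least $k$ copies, we output a trivial yes-instance. Otherwise its vertex set $C$ has size less than $hk$ and meets every copy. We then apply the first applicable rule among Rules 1–4 and start a new round. Every rule deletes a vertex or an edge, so the total time is polynomial.

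**Rule 1.** Delete a vertex that lies in no copy.

A *leg* at $u$ is an edge $xy$ of $G-u$ with $x\in N(u)$. Any $d$ disjoint legs at $u$ yield a copy centered at $u$. For every $u$, compute a maximal family of disjoint legs at $u$, and let $Z_u$ be its vertex set.

**Rule 2.** If the family for $u$ has at least $hk$ legs, delete $u$ and decrease $k$ by one.

Rule 1 is clearly safe. For Rule 2, deleting $u$ destroys at most one copy of a packing. Conversely, a $(k-1)$-packing in $G-u$ misses at least $h\ge d$ of the legs, so it extends to a $k$-packing in $G$.

From now on, $|Z_u|<2hk$, and $Z_u$ meets every leg at $u$.

### 2.2 Bounding the number of vertices

Let $D$ be the vertex set of a maximal matching of $G-C$. Then $I=V(G)\setminus(C\cup D)$ is independent. A *trace* is a set $T$ with $1\le|T|\le r$ such that $T\subseteq N(x)$ for some $x\in I$.

**Lemma 4.** We have $|D|=O(k^2)$, and there are $O(k^r)$ traces.

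*Proof.* A vertex $u\notin C$ has fewer than $d$ disjoint legs in $G-C$. Applying this to the matching edges gives $|N(u)\cap D|\le2d-1$.

For every vertex $u$ there is a set $Z\subseteq V(G)\setminus C$ that meets all legs at $u$ lying in $G-C$. We can take $|Z|<2d$ if $u\notin C$, and $|Z|<2hk$ if $u\in C$.

Let $R(u)$ be the set of $y\in D\setminus\{u\}$ joined to $u$ by a path of length at most 2 with no inner vertex in $C$. Every $y\in R(u)$, except possibly the matching partner of $u$, lies on a leg at $u$ in $G-C$. Indeed, take the last edge of the path if it has length 2, and the matching edge of $y$ otherwise. Hence $y\in Z\cup N(Z)$, and $|R(u)|\le1+2d|Z|$. That is,
$$|R(u)|=O(k)\ \text{ for }u\in C,\qquad |R(u)|=O(1)\ \text{ for }u\notin C.$$

Every $y\in D$ lies in a copy, which meets $C$ and has diameter at most 4. So there is a path of length at most 4 from $C$ to $y$ with only its first vertex in $C$. Since $I$ is independent, $y$ is reached from a vertex of $C$ by at most four applications of $R$. Thus $|D|=O(k^2)$.

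There are $O(k^r)$ traces inside $C$. If a trace $T$ contains $y\in D$, then $T\subseteq C\cup\{y\}\cup R(y)$, and $y\in R(c)$ for every $c\in T\cap C$. Hence there are $O(|D|)$ traces inside $D$. For a trace meeting both $C$ and $D$, there are $O(k^2)$ choices for a pair $(c,y)$ in it, and $O(k^{r-2})$ choices for the rest. ∎

**Rule 3.** If $|I|$ exceeds $h$ times the number of traces, apply Lemma 3 to $X=I$ and the traces, with all quotas equal to $h$. Delete $x_0$.

**Lemma 5.** Rule 3 is safe.

*Proof.* Fix a $k$-packing. For each copy $P$ in it, let $W(P)$ be the union of $V(P)\setminus X'$ and all defined sets $Y_T$ with $T\subseteq V(P)$. Traces are nonempty, so the sets $W(P)$ are pairwise disjoint. They also avoid $x_0$. It suffices to find a copy in each $W(P)$.

Suppose every $x\in V(P)\cap X'$ has degree at most $r$ in $P$. Replace these vertices by distinct vertices of the respective sets $Y_{N_P(x)}$. This gives a copy, since $X'$ is independent.

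Otherwise the center of $P$ lies in $X'$ and $d>r$. Then $d_1\ge1$, so the center has distinct neighbors $v_0,\dots,v_{d_2}$ in $P$. Take $v_0$ as the new center, with $d_1$ leaves from $Y_{v_0}$. For $1\le i\le d_2$, add a branch to $v_i$ through $Y_{\{v_0,v_i\}}$. ∎

### 2.3 Bounding the degree

Fix a vertex $u$ and let $X=N(u)\setminus Z_u$. Since $Z_u$ meets every leg at $u$, each $x\in X$ satisfies $N(x)\subseteq Z_u\cup\{u\}$. Define a family $\mathcal T$ of subsets of $Z_u$ as follows.

- It contains $\emptyset$, with quota $h(k+1)$.
- If $r=2$, it contains all singletons, with quota $q=2h^2\lceil\sqrt k\rceil$.
- If $r=d\ge3$, it contains all singletons with quota $h(k+1)$, and all $(d-1)$-subsets with quota 1.

The quotas sum to $O(k^{3/2})$ if $r=2$, and to $O(k^{d-1})$ if $r\ge3$.

**Rule 4.** If $|X|$ exceeds the sum of the quotas, apply Lemma 3 and delete the edge $ux_0$.

Every vertex of every $Y_T$ is adjacent to $u$. Moreover, $Y_v$ is defined for every $v\ne u$ that has a neighbor in $X'$.

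To prove safety, take a $k$-packing $\mathcal P$ in which a copy $P$ uses the edge $ux_0$. We must find a $k$-packing that avoids this edge. Call a vertex *free* if $\mathcal P$ does not cover it. The set $Y_\emptyset$ contains at least $h$ free vertices, which we call *spares*. If $x_0$ is a leaf of $P$, we replace it by a spare. So in the next two proofs we assume that $x_0$ is not a leaf of $P$.

**Lemma 6.** Rule 4 is safe when $r=2$.

*Proof.* Consider the vertices $v$ for which $Y_v$ is defined. Call $v$ *full* if $Y_v$ contains no free vertex. If $v$ is not full, fix a free vertex $y_v\in Y_v$. These vertices are distinct from each other and from the spares.

At most $hk/q\le\sqrt k$ vertices are full. If $v$ is full, then $Y_v$ meets at least $q/h\ge2h\sqrt k$ copies of $\mathcal P$. Hence at least $h$ of those copies contain no full vertex.

Let $v_1,\dots,v_j$ be the neighbors of $x_0$ in $P$ other than $u$. For each full $v_i$, choose a copy $Q_i\in\mathcal P$ that contains no full vertex and contains some $x_i\in Y_{v_i}$. By the count above, we can choose these copies to be distinct. We have $Q_i\ne P$, because $P$ contains $v_i$. Hence $u\notin V(Q_i)$, and $y_b$ is defined for every neighbor $b$ of $x_i$ in $Q_i$.

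Call $v_i$ *easy* if it is not full, or if $x_i$ is a leaf of $Q_i$. Otherwise call it *hard*. For an easy $v_i$ we can obtain an unused common neighbor of $u$ and $v_i$, as follows. If $v_i$ is not full, take $y_{v_i}$. If $x_i$ is a leaf attached to $b$, replace it in $Q_i$ by $y_b$ and take $x_i$.

In particular, if $j=1$ and $v_1$ is easy, we replace $x_0$ by this common neighbor and are done. So when $j=1$ we assume that $v_1$ is hard, and we write $v,x,Q$ for $v_1,x_1,Q_1$.

*Case 1: $H=P_5$.* Here $j=1$. Let $a,b$ be the neighbors of $x$ in $Q$, named so that $a$ has another neighbor $a'$ in $Q$. Let $z$ be a spare. Replace $P$ and $Q$ by the paths
$$(x_0,v,x,b,y_b)\qquad\text{and}\qquad(z,u,y_a,a,a').$$

*Case 2: $d_1\ge1$, and the center of $P$ is $u$ or $x_0$.* Once $v_i$ is removed from $P$, we can obtain an unused leg at $u$ while changing at most the copy $Q_i$:

- If $v_i$ is easy, use the common neighbor together with $v_i$.
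- If $v_i$ is hard, then $x_i$ is adjacent in $Q_i$ to a leaf $b$. This is because, for $d_1\ge1$, every non-leaf of $H$ has a leaf neighbor. Replace $b$ by $v_i$ in $Q_i$, and use the leg $y_bb$.

For different $i$, these operations involve disjoint sets of vertices. If $u$ is the center, replace the branch $(u,x_0,v_1)$ by the leg obtained from $v_1$. If $x_0$ is the center, then $j=d-1\ge d_2$. Discard $P$, and form a copy centered at $u$ from $d_2$ such legs and $d_1$ spares.

*Case 3: $d_1\ge1$, and the center of $P$ is neither $u$ nor $x_0$.* Then $j=1$, the center is $v$, and $(v,x_0,u)$ is a branch.

Suppose $x$ is the middle vertex of a branch $(a,x,b)$ of $Q$, where $a$ is the center. Replace these two branches by $(v,x,b)$ and $(a,y_a,u)$.

Otherwise $x$ is the center of $Q$, and it has distinct neighbors $b_0,\dots,b_{d_2}$ in $Q$. Replace $(v,x_0,u)$ by $(v,x,b_0)$. Replace $Q$ by the copy with center $u$, legs $y_{b_i}b_i$ for $1\le i\le d_2$, and $d_1$ spares.

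Each case gives a $k$-packing that avoids $ux_0$. ∎

**Lemma 7.** Rule 4 is safe when $H=S_{0,d}$ with $d\ge3$.

*Proof.* If $x_0$ is a middle vertex of $P$ with neighbors $u$ and $v$, replace it by a free vertex of $Y_v$. So assume that $x_0$ is the center. For $|T|=d-1$, write $Y_T=\{x_T\}$ whenever $Y_T$ is defined.

A *state* is a pair $(\mathcal Q,T)$ such that $\mathcal Q$ is a $(k-1)$-packing in $G-u$, the vertex $x_T$ is defined, and $\mathcal Q$ covers no vertex of $T$. One state is $(\mathcal P\setminus\{P\},\,N_P(x_0)\setminus\{u\})$.

Call a copy *settled* if, for some $T'$, its center is $x_{T'}$ and all vertices of $T'$ are among its middle vertices. Choose a state $(\mathcal Q,T)$ with the largest number of settled copies, and put $x=x_T$.

For each defined $Y_v$, choose $y_v\in Y_v$ not covered by $\mathcal Q$. Choose $y_u\in Y_\emptyset$ in the same way. These vertices are distinct and lie outside $Z_u\cup\{u,x\}$. For $b\in N(x)\setminus T$, let $H_b$ be the copy with center $x$ and legs $vy_v$ for $v\in T\cup\{b\}$.

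- If $\mathcal Q$ does not cover $x$, add $H_u$ to $\mathcal Q$.
- If $x$ is a leaf of a copy in $\mathcal Q$, attached to $w$, replace it by $y_w$ and add $H_u$.
- If $x$ is the middle vertex of a branch $(a,x,b)$ with center $a$, replace that branch by $(a,y_a,u)$ and add $H_b$.

Each of these gives a $k$-packing that avoids $ux_0$.

In the remaining case, $x$ is the center of some $Q\in\mathcal Q$. The copy $Q$ is not settled, since $x$ determines $T$ and $Q$ avoids $T$. Choose $b\in N_Q(x)$. Replace $Q$ by the settled copy $H_b$, and replace $T$ by $N_Q(x)\setminus\{b\}$. The result is a state with more settled copies, a contradiction. ∎

**Proof of Theorem 1(a,b).** When no rule applies, Lemma 4 and Rule 3 give $|V(G)|=O(k^r)$. By Rule 4, the maximum degree $\Delta$ is $O(k^{3/2})$ if $r=2$, and $O(k^{d-1})$ if $r\ge3$.

Every graph of minimum degree at least $h-1$ contains the tree $H$. Hence $G-C$ is $(h-2)$-degenerate, and
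$$|E(G)|\le|C|\Delta+h|V(G)|.$$
This is $O(k^{5/2})$ in case (a) and $O(k^d)$ in case (b). ∎

## 3. The kernel for the paw

**Proof of Theorem 1(c).** First apply [1, Theorem 1.4]. It gives an equivalent instance with $O(k^2)$ vertices and does not increase $k$.

For each vertex $c$, compute a maximal matching in $G[N(c)]$, and let $Z_c$ be its vertex set. If this matching has at least $4k$ edges, delete $c$ and decrease $k$ by one. This is safe: $k-1$ paws miss at least two of the matching edges, and these two edges together with $c$ contain a paw. Repeat until $k=0$ or $|Z_c|<8k$ for all $c$. As in Section 2.1, we then either answer yes or find a set $C$ of fewer than $4k$ vertices that meets every paw.

Mark the following edges. In items 3 and 4, mark all candidates if there are fewer than $4k+2$.

1. All edges meeting $C$.
2. All edges of triangles in $G-C$.
3. For each vertex, $4k+2$ incident edges.
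4. For each $c\in C$ and $z\in Z_c$, the edges $zy$ for $4k+2$ common neighbors $y$ of $c$ and $z$.

Each triangle of the paw-free graph $G-C$ is a component of that graph. Hence only $O(k^3)$ edges are marked.

Take a $k$-packing, and suppose that one of its paws uses an unmarked edge. If the triangle of this paw has an unmarked edge $zy$, then $z,y\notin C$ and the third vertex $c$ lies in $C$. We may assume $z\in Z_c$. By item 4, there are uncovered common neighbors $y',y''$ of $c$ and $z$ with $zy'$ marked. Replace the paw by the triangle $czy'$ with pendant edge $cy''$. If instead only the pendant edge is unmarked, item 3 lets us replace it by a marked edge to an uncovered vertex.

Each replacement makes one more paw fully marked. So we may delete all unmarked edges. ∎

## 4. Lower bounds from table lookups

In this section $H$ is connected, $h\ge3$, and $H$ either has a vertex of degree one or is complete.

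The plan is to store a large table in a graph that has few distinguished vertices, called ports. Deleting a suitable set of ports makes the packing number reveal one table entry. We first show how to let a packing choose which ports to delete, at a cost that is nearly linear in the number of ports.

For a graph $M$ and an indexed family $\mathcal F$ of nonempty sets, define
$$\operatorname{val}(M,\mathcal F)=\max_{\mathcal J}\Big(|\mathcal J|+\nu\big(M-\textstyle\bigcup\mathcal J\big)\Big).$$
The maximum is over pairwise disjoint subfamilies $\mathcal J\subseteq\mathcal F$. The sets may contain elements outside $V(M)$.

**Lemma 8.** In polynomial time we can construct a graph $G$ and an integer $K=O(\sum_{F\in\mathcal F}|F|)$ such that $\nu(G)=K+\operatorname{val}(M,\mathcal F)$.

*Proof.* We first make the sets small. Replace each $F=\{t_1,\dots,t_s\}$ with $s>3$ by the sets
$$E_i=\{\beta_{i-1},t_i,\alpha_i\}\quad(1\le i\le s),\qquad E_i'=\{\alpha_i,\beta_i\}\quad(1\le i<s).$$
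Here the $\alpha_i,\beta_i$ are new elements, and $\beta_0,\alpha_s$ are omitted. The intersection graph of these sets is the path $E_1,E_1',E_2,\dots,E_s$. So a disjoint subfamily contains either exactly the $s$ sets $E_i$, or at most $s-1$ of the new sets. The $s-1$ sets $E'_i$ use no old element. Hence the replacement increases $\operatorname{val}$ by exactly $s-1$.

Now pad every set to size $h$ with new elements, and add all elements outside $V(M)$ to $M$ as isolated vertices. This does not change $\operatorname{val}$.

Let $\rho$ be a vertex of degree one in $H$, or any vertex if $H$ is complete. For each $F=\{t_1,\dots,t_h\}$, add a *gadget* on new vertices. It consists of a copy $H_F$ on vertices $z_1,\dots,z_h$, and graphs $R_1,\dots,R_h$ isomorphic to $H-\rho$. Join both $t_i$ and $z_i$ to the vertices of $R_i$ that correspond to $N_H(\rho)$. We claim that the resulting graph $G$ satisfies $\nu(G)=h|\mathcal F|+\operatorname{val}(M,\mathcal F)$, which proves the lemma.

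Given $\mathcal J$, use $H_F$ and the copies $R_i+t_i$ for $F\in\mathcal J$. Use the copies $R_i+z_i$ for $F\notin\mathcal J$. Adding a maximum packing of $M-\bigcup\mathcal J$ proves "$\ge$".

For "$\le$", fix a packing of $G$. At most one of its copies meets any given $R_i$. If $\rho$ has degree one, such a copy contains the only vertex of $R_i$ with neighbors outside $R_i$. If $H$ is complete, such a copy contains all of $R_i$, because $t_i$ and $z_i$ are nonadjacent. Also, a copy that meets $H_F$ but none of the $R_i$ has vertex set $V(H_F)$.

Assign each copy that meets a gadget to one gadget that it meets. A gadget then receives at most $h+1$ copies. If it receives $h+1$, one of them occupies $V(H_F)$, and each $R_i$ is met by one of the others. That copy avoids $z_i$, so it contains $t_i$. Thus the copies assigned to this gadget cover $F$.

Consequently, the sets whose gadgets receive $h+1$ copies form a disjoint family $\mathcal J$, and all unassigned copies lie in $M-\bigcup\mathcal J$. This proves "$\le$". ∎

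**Lemma 9 (selection).** Let $M$ be a graph, let $P\subseteq V(M)$, and let $S(\alpha)\subseteq P$ for $\alpha\in\{0,1\}^\lambda$. Suppose that for each $p\in P$ we are given a Boolean circuit that decides from $\alpha$ whether $p\in S(\alpha)$. Suppose each circuit has fan-in at most two and at most $\sigma$ nodes, inputs included. Then in polynomial time we can construct $G$ and $K=O(|P|\sigma(\sigma+\log|P|)^2)$ such that
$$\nu(G)=K+\max_\alpha\nu(M-S(\alpha)).$$

*Proof.* Add isolated vertices with arbitrary circuits until $|P|$ is a power of two. Identify $P$ with the vertex set of a hypercube. For each $p$, create a separate variable for every node of its circuit, including the inputs. Impose the following constraints:

- each gate computes the correct value;
- for each hypercube edge $pp'$ and each $i$, the $i$th inputs of $p$ and $p'$ are equal;
- for each $p$, an *output constraint* on its output variable, which both values satisfy.

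Let $L$ be the number of constraints. For each constraint and each satisfying assignment of its variables, create a set containing one private element. Whenever two of these partial assignments disagree on a variable, add a new common element to their two sets. Finally, add $p$ to the set for value 1 of the output constraint of $p$. Call the resulting family $\mathcal F$.

There are $O(|P|\sigma)$ variables, each occurring in $O(\sigma+\log|P|)$ constraints. So the total size of $\mathcal F$ is $O(|P|\sigma(\sigma+\log|P|)^2)$. By Lemma 8, it remains to prove that
$$\operatorname{val}(M,\mathcal F)=L+\max_\alpha\nu(M-S(\alpha)).$$

Evaluating all circuits on $\alpha$ gives $L$ disjoint sets whose union meets $V(M)$ exactly in $S(\alpha)$. This proves "$\ge$".

Conversely, let $\mathcal J$ be a disjoint subfamily. It contains at most one set per constraint. Call a constraint *missed* if $\mathcal J$ contains none of its sets, so that $\mu=L-|\mathcal J|$ constraints are missed. The partial assignments in $\mathcal J$ are consistent. Extend them to a total assignment, which satisfies every constraint that is not missed.

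Let $\alpha_i$ be a majority value of the $i$th inputs. Call $p$ *bad* if its inputs differ from $\alpha$, or if one of its gate or output constraints is missed. In a hypercube, any set of at most half of the vertices has at least as many outgoing edges as vertices [12]. So the number of $p$ whose $i$th input differs from $\alpha_i$ is at most the number of missed equality constraints for input $i$. Hence at most $\mu$ vertices are bad.

Every $p\in S(\alpha)$ that is not bad lies in $\bigcup\mathcal J$. Restoring one vertex increases $\nu$ by at most one. Therefore $\nu(M-\bigcup\mathcal J)\le\nu(M-S(\alpha))+\mu$, which proves "$\le$". ∎

**Definition.** The graph $H$ *has lookups of exponent* $\gamma$ if, for every fixed $\eta>0$, there is a polynomial-time algorithm of the following kind. Given a table $\tau\in\{0,1\}^t$, it constructs a graph $M_\tau$, a set $P\subseteq V(M_\tau)$ of *ports*, an integer $\kappa$, and sets $S(a)\subseteq P$ for $a\in[t]$, such that:

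- **(L1)** $P$, $\kappa$ and the sets $S(a)$ depend only on $t$, and $1\le\kappa\le|P|=O(t^{1/\gamma+\eta})$.
- **(L2)** Ports have $O(\log t)$-bit names, and whether $p\in S(a)$ can be decided in time polynomial in $\log t$.
- **(L3)** $\nu(M_\tau-P)=0$.
- **(L4)** $\nu(M_\tau-S(a))\le\kappa$, with equality if and only if $\tau(a)=1$.

We need the following special case of the Complementary Witness Lemma of Dell and van Melkebeek [5], which builds on Fortnow and Santhanam [6].

**Fact.** Let $t(s)$ be a polynomially bounded positive integer function. Suppose a polynomial-time algorithm maps any $t(s)$ SAT instances of length less than $s$ to a string of length $O(t(s)\log t(s))$. Suppose this string belongs to some fixed language exactly when at least one of the instances is satisfiable. Then $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.

**Proposition 10.** If $H$ has lookups of exponent $\gamma$, then $H$-Packing has no compression of size $O(k^{\gamma-\varepsilon})$ for any $\varepsilon>0$, unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.

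*Proof.* We may assume $\varepsilon<\gamma$. Choose $\eta>0$ with $\theta:=(1/\gamma+\eta)(\gamma-\varepsilon)<1$. Let $t=s^c$ for an integer $c$ fixed below. Given SAT instances $\varphi_1,\dots,\varphi_t$ of length less than $s$, pad each to $s$ bits by appending $10\cdots0$.

For $i\in[s]$ and $\beta\in\{0,1\}$, let $\tau_{i,\beta}(a)=1$ if and only if the $i$th bit of $\varphi_a$ is $\beta$. Let $M$ be the disjoint union of the $2s$ graphs $M_{i,\beta}:=M_{\tau_{i,\beta}}$.

A selection string $\alpha=(a,\varphi,w)$ consists of an address $a$ and two $s$-bit strings. Call it *valid* if $a\in[t]$ and $w$ is a satisfying assignment of the instance encoded by $\varphi$. Define a set $S^*(\alpha)$ of ports as follows.

- If $\alpha$ is invalid, take all ports.
- If $\alpha$ is valid, then for each $i$, with $\beta$ the $i$th bit of $\varphi$, take $S(a)$ in $M_{i,\beta}$ and all ports of $M_{i,1-\beta}$.

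By (L3) and (L4), we have $\nu(M-S^*(\alpha))\ge s\kappa$ exactly when $\alpha$ is valid and $\varphi=\varphi_a$. Such an $\alpha$ exists if and only if some $\varphi_a$ is satisfiable.

By (L2), membership of a port in $S^*(\alpha)$ has efficiently constructible circuits of size polynomial in $s+\log t$. Apply Lemma 9 and put $k=K+s\kappa$. Then $(G,k)$ is a yes-instance if and only if some $\varphi_a$ is satisfiable. Moreover,
$$k=O\big(t^{1/\gamma+\eta}(s\log t)^{c_0}\big)$$
for a constant $c_0$ that does not depend on $c$.

The assumed compression maps $(G,k)$ to $O(t^\theta(s\log t)^{c_0\gamma})$ bits. This is $O(t)$ when $c$ is large enough, so the Fact applies. ∎

## 5. Constructing the lookups

### 5.1 Induced matchings

Fix $\delta\ge2$ and an even constant $m$. For a positive integer $b$, let
$$E=[b]^m,\qquad n=|E|,\qquad\mathcal G=E^{\delta-1}.$$
For $g=(g_1,\dots,g_{\delta-1})\in\mathcal G$, put $g_\delta=-(g_1+\dots+g_{\delta-1})\in\mathbb Z^m$. For $i\in[\delta]$ and $e\in E$, define
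$$p_i(g,e)=(i,\ g_i+e,\ \|e\|^2)\ \in\ A_i:=\{i\}\times\{-\delta b,\dots,\delta b\}^m\times[mb^2].$$
Then $|A_i|=O(n^{1+2/m})$. For fixed $g$, the map $(i,e)\mapsto p_i(g,e)$ is injective. Testing membership in its image and inverting it take time polynomial in $\log n$.

**Lemma 11.** If $p_i(g',e')=p_i(g,e_i)$ for all $i\in[\delta]$, then $g'=g$ and $e'=e_1=\dots=e_\delta$.

*Proof.* Summing the second components gives $\sum_i e_i=\delta e'$. The third components give $\|e_i\|=\|e'\|$. Hence
$$\sum_i\|e_i-e'\|^2=2\delta\|e'\|^2-2\Big\langle\sum_i e_i,\,e'\Big\rangle=0.$$
So $e_i=e'$ for all $i$, and therefore $g'=g$. ∎

Each construction below has $n^\gamma$ addresses and $O(n^{1+2/m})$ ports, and it uses $\kappa=n$. Given $\eta$, we choose $m$ large enough. Given $t$, we take the least $b$ with $n^\gamma\ge t$, order the addresses lexicographically, and pad the table with zeros.

For each address $a$ we list the *active* ports, and $S(a)$ consists of all other ports. Properties (L1) and (L2) are then immediate from the descriptions. Property (L3) holds because every component of $M_\tau-P$ has fewer than $h$ vertices. It remains to check (L4).

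### 5.2 Trees other than stars: exponent 5/2

Let $H$ be a tree that is not a star. Let $o$ be a non-leaf of minimum degree, and let $\delta\ge2$ be its degree. Let $F_1,\dots,F_\delta$ be the components of $H-o$, rooted at the neighbors of $o$. Let $F_0$ be $H$ minus a leaf, rooted at the neighbor of that leaf. We use the following property.

$(\ast)$ For $i\ge1$, attaching any number of leaves to the root of $F_i$ does not create a copy of $H$.

If $F_i$ is a single vertex, the resulting tree is a star, so $(\ast)$ holds. Otherwise, each vertex of degree at least two in the resulting tree is a non-leaf of $H$ other than $o$. So this tree has fewer such vertices than $H$ does, and $(\ast)$ holds again.

**Construction.** Put $\ell=\sqrt n$ and identify $E$ with $[\ell]^2$. Let $\mathcal G_0$ consist of the first $\ell$ elements of $\mathcal G$. For each $g\in\mathcal G_0$, create a *grid* of pairwise nonadjacent *cells* $x_{g,r,c}$, with row $r\in[\ell]$ and column $c\in[\ell]$.

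An address is a tuple $(g,r,c,j)$ with $j\in[n]$. There are $\ell^3n=n^{5/2}$ addresses. There are four kinds of ports:

| Ports | Adjacent cells | Attached tree |
|---|---|---|
| blocking ports $p\in A_i$, for $i\in[\delta]$ | all $x_{g,r,c}$ with $p_i(g,(r,c))=p$ | $F_i$ |
| row ports $v^i_{g,r}$, for $i\in[\delta-1]$ | row $r$ of grid $g$ | $F_i$ |
| data ports $u_j$, for $j\in[n]$ | all $x_{g,r,c}$ with $\tau(g,r,c,j)=1$ | $F_\delta$ |
| column ports $w_{g,c}$ | column $c$ of grid $g$ | $F_0$ |

Each port is the root of its own private copy of the indicated tree. There are no other edges.

For the address $(g,r,c,j)$, the active ports are:

- $p_i(g,(r',c'))$ for all $i$, all $r'\ne r$, and all $c'$;
- $v^1_{g,r},\dots,v^{\delta-1}_{g,r}$ and $u_j$;
- $w_{g,c'}$ for all $c'\ne c$.

The blocking ports will use up all rows of grid $g$ except row $r$. This forces the column ports into row $r$, which leaves only the cell $x_{g,r,c}$.

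**Proof of (L4).** Delete the inactive ports. Give each column port weight 1, and every other port weight $1/\delta$. The total weight is
$$\ell(\ell-1)+1+(\ell-1)=n.$$

Consider a copy that contains no column port. By (L3) and $(\ast)$, it contains at least two ports. A path between two ports in the copy has a cell as an inner vertex. This cell is a non-leaf of the copy, so it has at least $\delta$ neighbors in the copy, all of which are ports. Fix such a cell and call it the *hub* of the copy. It follows that every copy has weight at least 1, so $\nu\le n$.

Suppose there is an $n$-packing. Then all active ports are used, and each copy has weight exactly 1. So $\ell-1$ copies contain one column port and no other port. Each of the other $\ell(\ell-1)+1$ copies contains exactly $\delta$ ports, all adjacent to its hub.

The hub $x$ of the copy containing $v^1_{g,r}$ lies in row $r$ of grid $g$. The blocking ports adjacent to $x$ are inactive, by injectivity. So the ports of this copy are $v^1_{g,r},\dots,v^{\delta-1}_{g,r}$ and $u_j$.

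Each of the remaining $\ell(\ell-1)$ hubs is therefore adjacent to $\delta$ active blocking ports. By Lemma 11, these hubs lie in grid $g$ and outside row $r$. By counting, they occupy all such cells.

Since $F_0$ has only $h-1$ vertices, the copy containing $w_{g,c'}$ uses a cell in column $c'$ of grid $g$. The only one available is $x_{g,r,c'}$. This holds for all $c'\ne c$, so $x=x_{g,r,c}$. As $x$ is adjacent to $u_j$, we get $\tau(g,r,c,j)=1$.

Conversely, suppose $\tau(g,r,c,j)=1$. Combine each cell of grid $g$ outside row $r$ with its blocking ports. Combine $x_{g,r,c'}$ with $w_{g,c'}$ for each $c'\ne c$. Combine $x_{g,r,c}$ with the active row ports and $u_j$. Together with the attached trees, these form $n$ disjoint copies. ∎

### 5.3 Cliques and the paw

Let $\delta=d-1$ if $H=K_d$, and let $\delta=2$ if $H$ is the paw. We construct lookups of exponent $\delta+1$.

**Construction.** The ports are the sets $A_1,\dots,A_\delta$ and $B_1,\dots,B_\delta$, where each $B_i$ is a copy of $E$. For $i\ne i'$, join $A_i$ completely to $A_{i'}$, and join $B_i$ completely to $B_{i'}$. The addresses are the $n^{\delta+1}$ triples $(g,e,j)\in\mathcal G\times E\times E$.

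For each $(g,e)\in\mathcal G\times E$, create a cell $x_{g,e}$ adjacent to:

- $p_i(g,e)\in A_i$ for all $i\in[\delta]$;
- $g_i\in B_i$ for all $i<\delta$;
- each $j\in B_\delta$ with $\tau(g,e,j)=1$.

For the paw, also attach a private leaf to every port.

For the address $(g,e,j)$, the active ports are $p_i(g,e')$ for all $i$ and all $e'\ne e$, the ports $g_i\in B_i$ for $i<\delta$, and the port $j\in B_\delta$.

**Proof of (L4).** Delete the inactive ports. Every $(\delta+1)$-clique consists of one cell together with either one port from each $A_i$ or one port from each $B_i$. In the first case, Lemma 11 shows that the cell is $x_{g,e'}$ with $e'\ne e$. In the second case, the cell is some $x_{g,e'}$ with $\tau(g,e',j)=1$.

Every copy contains a $(\delta+1)$-clique, and hence one of the $n$ cells $x_{g,e'}$. So $\nu\le n$. If equality holds, then $x_{g,e}$ lies in such a clique, which forces $\tau(g,e,j)=1$.

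Conversely, suppose $\tau(g,e,j)=1$. Combine $x_{g,e}$ with the active $B$-ports, and combine every other $x_{g,e'}$ with its $A$-ports. This gives $n$ disjoint cliques. For the paw, extend each triangle by a private leaf. ∎

### 5.4 Paths on at least seven vertices: exponent 3

**Construction.** Let $H=P_h$ with $h\ge7$. Take $\delta=2$, and use the cells, ports, cell–port edges, addresses and active sets of Section 5.3. Put no edges between ports. Instead, make each port $p$ an end of a private path on $f(p)$ vertices, counting $p$ itself, where
$$f=3\text{ on }A_1,\quad f=h-4\text{ on }A_2,\quad f=h-3\text{ on }B_1,\quad f=2\text{ on }B_2.$$

**Proof of (L4).** Fix an address $(g,e,j)$ and delete the inactive ports. There are $2n$ active ports. A path whose only port is $p$ has at most $f(p)+1<h$ vertices. So every copy contains at least two ports, and $\nu\le n$.

In an $n$-packing, all active ports are used, and each copy contains exactly two ports $p,p'$, joined through one cell. Since $f\ge2$, such a path has at most $f(p)+f(p')+1$ vertices. So the port paired with $j\in B_2$ has $f\ge h-3$. As $h\ge7$, it must be the active port of $B_1$.

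The other $n-1$ copies therefore pair up the $A$-ports. By Lemma 11, they use all cells $x_{g,e'}$ with $e'\ne e$. Hence the two active $B$-ports are joined through $x_{g,e}$, and $\tau(g,e,j)=1$.

Conversely, if $\tau(g,e,j)=1$, these same pairings give $n$ disjoint paths on $h$ vertices each. ∎

**Proof of Theorem 2.** Each pattern in the theorem has a vertex of degree one or is complete. Apply Proposition 10 to the lookups of Sections 5.2–5.4. ∎

## References

1. T. Koana and S. Kumabe. Kernelization for $H$-Packing revisited. *ESA 2026*. Full version: arXiv:2607.14779.
2. H. Dell and D. Marx. Kernelization of packing problems. *SODA 2012*. Full version: arXiv:1812.03155. (Paths there are indexed by their number of edges.)
3. F. N. Abu-Khzam. An improved kernelization algorithm for $r$-Set Packing. *Inf. Process. Lett.* 110, 2010.
4. M. R. Fellows, C. Knauer, N. Nishimura, P. Ragde, F. Rosamond, U. Stege, D. M. Thilikos and S. Whitesides. Faster fixed-parameter tractable algorithms for matching and packing problems. *Algorithmica* 52, 2008.
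5. H. Dell and D. van Melkebeek. Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses. *J. ACM* 61, 2014.
6. L. Fortnow and R. Santhanam. Infeasibility of instance compression and succinct PCPs for NP. *J. Comput. Syst. Sci.* 77, 2011.
7. D. G. Kirkpatrick and P. Hell. On the complexity of general graph factor problems. *SIAM J. Comput.* 12, 1983.
8. C. H. Papadimitriou and M. Yannakakis. Optimization, approximation, and complexity classes. *J. Comput. Syst. Sci.* 43, 1991.
9. U. Feige, S. Goldwasser, L. Lovász, S. Safra and M. Szegedy. Interactive proofs and the hardness of approximating cliques. *J. ACM* 43, 1996.
10. F. A. Behrend. On sets of integers which contain no three terms in arithmetical progression. *Proc. Natl. Acad. Sci. USA* 32, 1946.
11. I. Z. Ruzsa and E. Szemerédi. Triple systems with no six points carrying three triangles. *Colloq. Math. Soc. János Bolyai* 18, 1978.
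12. L. H. Harper. Optimal assignments of numbers to vertices. *J. SIAM* 12, 1964.
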